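\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Finding Shortest Closed Quasigeodesics on Convex Polyhedra\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed quasigeodesic on a convex polyhedron is a closed curve that leaves an angle at most $\pi$ on either side at every point. Pogorelov proved that a simple one always exists, and in 1990 O'Rourke and Wyman asked for a polynomial-time algorithm to find one. The published algorithms are pseudo-polynomial if self-intersections are allowed, and exponential otherwise. We compute a simple closed quasigeodesic in time $n^{O(\log n)}(\log\Phi)^{O(1)}$ on the real RAM, where $n$ is the number of vertices and $\Phi$ is the aspect ratio. This is quasi-polynomial in the size of the input. Moreover, the curve that we find is a shortest closed quasigeodesic. The proof rests on an exchange inequality satisfied by this curve, which replaces the non-crossing property of shortest paths.
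\end{abstract}

\section{Introduction}

Poincar\'e~\cite{poincare} proposed to find a simple closed geodesic on a smooth convex surface by minimizing length among the curves that split the total curvature in half. This was carried out by Croke~\cite{croke} and by Hass and Morgan~\cite{hassmorgan}. Calabi and Cao~\cite{calabicao} later showed that on such a surface every shortest closed geodesic is simple. On a convex polyhedron the corresponding curves are the \emph{quasigeodesics}, which have an angle at most $\pi$ on both sides at each point. Pogorelov~\cite{pogorelov} obtained simple closed quasigeodesics as limits of geodesics on smooth surfaces.

This gives no method to find one. In 1990, O'Rourke and Wyman asked whether a closed quasigeodesic, preferably simple, can be computed in polynomial time; see~\cite[Open Problem~24.24]{demaine} and~\cite{dhk}. Demaine, Hesterberg and Ku~\cite{dhk} found a closed quasigeodesic, possibly self-intersecting, in time polynomial in the number of vertices, the aspect ratio and the inverse of the smallest curvature. Chartier and de Mesmay~\cite{cdm} found a simple one in time exponential in the number of vertices and the aspect ratio. As functions of the number of bits of the input, these bounds are exponential and doubly exponential respectively. The known bounds on the number of edges crossed by the curve are also polynomial in the aspect ratio. More is known on tetrahedra~\cite{ov} and on the cube~\cite{cube}.

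\subparagraph*{Our results.} Consider a convex polyhedron in $\mathbb R^3$ with $n$ vertices and triangulated faces. Let $L$ be its diameter and $h$ the smallest altitude of a face, and set $\Phi=2+L/h$. If the coordinates are $b$-bit integers, then $\log\Phi=O(b)$. Our first theorem shows that there is a solution of size polynomial in that of the input.

\begin{theorem}[Complexity]\label{thm:complexity}
Among the shortest closed quasigeodesics of a convex polyhedron, there is one that is simple and crosses the edges $O(n^2\log\Phi)$ times.
\end{theorem}

Our main result is that such a curve can be found in quasi-polynomial time.

\begin{theorem}[Algorithm]\label{thm:algorithm}
Given a convex polyhedron, we can compute a simple closed quasigeodesic, of minimum length among all closed quasigeodesics, in time $n^{O(\log n)}(\log\Phi)^{O(1)}$ on the real RAM.
\end{theorem}

Algorithms for shortest paths on polyhedra~\cite{mmp,chenhan} discard most geodesics by using the fact that shortest paths do not cross twice. A shortest closed quasigeodesic $\gamma$ is a saddle point of the length, and its arcs need not be shortest paths. However, in the spirit of Poincar\'e, it cannot be shortened by a small detour that keeps the same curvature on each side. We turn this into an exact inequality on the direction of $\gamma$ (Proposition~\ref{prop:exchange}). To do so we measure a detour by the chord of its unfolding rather than by its length, an idea inspired by Clarke's dual action principle~\cite{clarke}. Two geodesics satisfying the inequality may still cross many times, but the gaps between them must then first grow and then shrink geometrically. We deduce that a nearly flat region carries only $n^{O(\log n)}$ combinatorial types of such geodesics (Proposition~\ref{prop:count}). Finally, $\gamma$ is covered by a bounded number of nearly flat regions, which can be guessed (Proposition~\ref{prop:cover}).

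We do not reach polynomial time, so the question of O'Rourke and Wyman remains open in its strict form. The only superpolynomial factor comes from Proposition~\ref{prop:count}. The constants in our exponents are very large. Convexity is used throughout, and the results say nothing about the non-convex spheres of~\cite{cdm}.

\section{Preliminaries}\label{S:prelim}

We denote by $S$ the boundary of the polyhedron. The \emph{curvature} $\kappa(z)\in(0,2\pi)$ of a vertex $z$ is $2\pi$ minus the total angle around $z$. The curvature of a subset is the sum over its vertices, so $\kappa(S)=4\pi$. There are $O(n)$ edges, and each is a shortest path. A \emph{geodesic} is a locally straight curve with no vertex in its interior. We write $|C|$ for the length of a curve $C$.

The \emph{word} of a curve avoiding the vertices is the walk that it follows in the dual graph. Two paths that are homotopic in the complement of the vertices have the same word once immediate returns are cancelled. The word of a geodesic has no immediate return.

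\subparagraph*{Shares.} Closed curves on $S$ are polygonal and oriented. Each passage through a vertex $z$ comes with a \emph{share} $s\in[0,\kappa(z)]$, which is the part of the curvature that counts as lying on the left. It also comes with a \emph{turning} $\tau$, such that the angle on the left is $\pi-s-\tau$ modulo the total angle at $z$. At other points the turning is the usual one. The \emph{total turning} $\tau(C)$ is the sum of the absolute values of the turnings. The \emph{unfolding} of $C$ is the plane curve with the same edge lengths and turnings. A quasigeodesic has shares for which every turning is zero.

Let $S_\nu$ be the smooth sphere obtained by replacing the $1/\nu$-neighborhood of each vertex with a rotationally symmetric cap of nonnegative curvature. When a geodesic is moved across the cap of $z$, the amount of curvature transferred to its left takes every value in $[0,\kappa(z)]$. Hence a closed curve $C$ with shares is a limit of closed curves $C_\nu$ on $S_\nu$ whose lengths and total absolute geodesic curvatures tend to $|C|$ and $\tau(C)$. We take the $C_\nu$ \emph{generic}, that is, piecewise smooth with finitely many transverse double points. A \emph{region} of a curve is a component of its complement.

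The winding number $\omega$ of $C_\nu$ is an integer function on the regions that increases by one from right to left. It is defined up to a constant. We call $C$ \emph{balanced} if $\int\omega\,d\kappa$ tends to $2\pi$ modulo $4\pi$. By Gauss--Bonnet, a simple closed quasigeodesic is balanced. A deformation preserves balance if it moves as much curvature from left to right as from right to left.

\subparagraph*{Model and constants.} As in~\cite[Section~2]{dhk}, the real RAM has unit-cost arithmetic, comparisons and square roots. Angles are stored as rotation matrices. We fix a small enough absolute constant $\delta>0$ and set $\eps=\delta^2$. The constants hidden in $O(\delta)$ and $O(\eps)$ do not depend on $\delta$. Those in combinatorial bounds may, and \emph{bounded} means at most such a constant.

\section{A shortest closed quasigeodesic}\label{S:shortest}

We rely on the following theorem. For its second part, see also~\cite{chodosh}.

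\begin{theorem}[Calabi and Cao~\cite{calabicao}]\label{thm:cc}
On a smooth sphere of nonnegative curvature, a shortest closed geodesic is simple. Its length is at most the Almgren--Pitts width, that is, at most the supremum of the lengths in any sweep-out by $1$-cycles.
\end{theorem}

Let $\gamma_\nu$ be a shortest closed geodesic of $S_\nu$, and let $W_\nu$ be its length. We pass to a subsequence along which $\gamma_\nu$ converges and $W_\nu\to W$. By Pogorelov's argument~\cite{pogorelov} (see also the end of~\cite[Section~4]{cdm}), the limit is a closed quasigeodesic of length $W$, which is either simple or a segment traversed twice.

Parallel plane sections show that $W\le\pi L$. We also have $W\ge h/2$. Indeed, barycentric coordinates are $1/h$-Lipschitz and one of them is at least $1/3$ at any point. So a closed curve shorter than $h/2$ lies in the open star of a vertex, and it cannot split the curvature in half.

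\begin{lemma}\label{lem:parallel}
Let $C$ be a generic closed curve on $S_\nu$ whose regions have curvature at most $2\pi+e$, where $e\ge0$. Suppose that each component of the set of points at distance more than $t_0$ from $C$ has curvature at most $2\pi$. Then $|C|\ge W_\nu-et_0$.
\end{lemma}

\begin{proof}
For a region $H$, let $H_t$ be the set of its points at distance more than $t$ from $C$. The components of $H_t$ are disks, since its complement is connected. The Fiala--Hartman inequality~\cite{hartman} states that
\[|\partial H_t|\le|\partial H|+\int_0^t\bigl(\kappa(H_{t'})-2\pi\chi(H_{t'})\bigr)\,dt'.\]
The integrand is nonpositive unless a component has curvature more than $2\pi$. This can happen for only one region and only for $t'\le t_0$, and the integrand is then at most $e$.

Color the regions black and white by the parity of $\omega$. The perimeters of the regions of each color add up to $|C|$. Give the distance to $C$ a sign according to the color. Its level sets form a sweep-out by cycles of length at most $|C|+et_0$, and Theorem~\ref{thm:cc} applies.
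\end{proof}

\begin{lemma}\label{lem:regions}
If every region of a closed curve $C$ on $S$ has curvature at most $2\pi$, then $|C|\ge W$. In particular, every closed quasigeodesic has length at least $W$.
\end{lemma}

\begin{proof}
On $S_\nu$, reroute $C$ so that it avoids and encircles the cap of each vertex that it meets, and make it generic. Apply Lemma~\ref{lem:parallel} with $e=0$ and let $\nu\to\infty$. The regions of a closed quasigeodesic have angles at most $\pi$, hence curvature at most $2\pi$ by Gauss--Bonnet.
\end{proof}

It is convenient to work with a curve that meets at most one vertex, as conjectured to be possible by O'Rourke and V\^ilcu (see~\cite{ov}).

\begin{lemma}\label{lem:gamma}
There is a simple closed quasigeodesic $\gamma$ of length $W$ that meets at most one vertex, and all of whose points are within distance $W$ of a vertex.
\end{lemma}

\begin{proof}
Suppose that the limit of the $\gamma_\nu$ is simple and meets at least two vertices $z_i$, with shares $s_i$. If $s_i>0$, we can shorten the curve by cutting the corner on the left of $z_i$. By Lemma~\ref{lem:regions}, the right side must then have curvature more than $2\pi$, which reads $s_i>\sum_{j\ne i}(\kappa(z_j)-s_j)$. Likewise, $s_j<\kappa(z_j)$ implies $\kappa(z_j)-s_j>\sum_{i\ne j}s_i$. These two inequalities cannot both hold with $i\ne j$. So either all shares are zero or all are full, and all the angles on one side equal $\pi$.

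If the limit is a doubled segment, all its outer angles equal $\pi$ as well. Otherwise, cutting a corner would contradict Lemma~\ref{lem:regions}.

In both cases, a nearby parallel curve is a simple closed geodesic of length $W$. Finally, as in~\cite{cdm}, a simple closed geodesic can be slid parallel to itself until it almost touches a vertex.
\end{proof}

We fix this curve $\gamma$, parameterized by arc length, for the rest of the article. The next proposition is our only use of its minimality from here on. It applies to curves that may cross themselves, which matters because two strands of $\gamma$ can be extremely close.

\begin{proposition}\label{prop:lower}
Let $C$ be a closed curve with shares, contained in the $W$-neighborhood of $\gamma$.
\begin{enumerate}
\item[(a)] We have $|C|\ge(1-2\tau(C))W$.
\item[(b)] If $C$ is balanced and $\tau(C)\le1/100$, then $|C|\ge W$.
\end{enumerate}
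\end{proposition}

\begin{proof}
We work with $C_\nu$ and omit terms that tend to zero. Write $\tau=\tau(C)$. The points at distance more than $2W$ from $C_\nu$ stay away from $\gamma$, and each side of $\gamma$ has curvature at most $2\pi$. So Lemma~\ref{lem:parallel} applies with $t_0=2W$. If no region has curvature more than $2\pi$, we are done. Otherwise, let $H$ be the region of curvature $2\pi+e$ with $e>0$. Its corners at the double points are convex. By Gauss--Bonnet, $e$ plus the sum of their exterior angles is at most $\tau$. This proves (a).

For (b), suppose that $|C|<W$. View $C_\nu$ as a $4$-regular graph. No edge has $H$ on both sides, and $\partial H$ is a closed curve of total turning at most $2\tau$. We join the edges outside $\partial H$ into closed curves as follows. At a double point where $H$ has no corner we go straight. At a double point where $H$ has exactly one corner we follow the opposite corner, which has the same angle. These curves also have total turning at most $2\tau$. If there is one, then the proof of (a), applied to it and to $\partial H$, gives $|C|\ge2(1-4\tau)W>W$.

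Hence every edge borders $H$. Normalize $\omega$ to be zero on $H$. Then $\omega=\pm1$ on all other regions, so $|\int\omega\,d\kappa|\le2\pi-e$. Since $C$ is balanced, $e$ tends to zero, and Lemma~\ref{lem:parallel} gives $|C|\ge W$.
\end{proof}

\section{Lenses and fans}\label{S:cover}

A \emph{front} is a polygonal arc whose edges move to the left at unit speed, each staying parallel to itself, while its endpoints slide along given curves. When an edge meets a vertex $z$, it breaks into two edges forming a corner of turning $\kappa(z)$. When an edge shrinks to a point, the turnings at its ends add up. A corner of turning $\theta$ shortens the front at rate $2\tan(\theta/2)$. Fronts moving to the right are defined symmetrically.

We only run a front while the curvature that it has met is $O(\eps)$, so there are finitely many events. Distant parts of a front do not interact. Thus a front sweeps an abstract polyhedral disk, which maps to $S$ by a local isometry that need not be injective. We count the vertices of this disk with multiplicity.

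A \emph{fan} is the disk swept by a front that starts at a point, the \emph{apex}, and slides between two geodesics issued from it, the \emph{walls}. A wall that meets a vertex continues with an angle $\pi$ on the inner side. The positions of the front are the \emph{leaves}, and the time of a leaf is its \emph{depth}.

Let $\gamma[a,b]$ be an arc with no vertex in its interior. A \emph{half-lens} with base $\gamma[a,b]$ is a fan with apex $\gamma(a)$ that has the shape of a triangle with base angles $\delta$. One wall is $\gamma$, the other makes an angle $\delta$ with it, and the last leaf meets $\gamma$ at $\gamma(b)$ at an angle $\delta$. The two half-lenses, one on each side, form the \emph{lens} with \emph{tips} $\gamma(a)$ and $\gamma(b)$. A half-lens is \emph{light} if its interior has curvature at most $\eps$. A lens is light if both its halves are.

In a fan or lens of curvature $O(\eps)$, Gauss--Bonnet shows that parallel transport along geodesics and leaves defines directions up to an error $O(\eps)$. So two geodesics at distance $w$ and angle $\theta$ are at distance at most $w+(\theta+O(\eps))t$ after time $t$. We use these estimates without further comment.

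\begin{lemma}\label{lem:mult}
Every point of $S$ has a bounded number of preimages in a light half-lens whose base has length at most $W/3$. The same holds in a flat convex region of diameter at most $W/3$ that maps by a local isometry into the $W$-neighborhood of $\gamma$.
\end{lemma}

\begin{proof}
At each preimage, take the direction of the base, or a fixed direction in the flat case. Suppose that two preimages give directions within $\delta$ of each other on $S$. A shortest path between them then projects to a closed curve of length at most $W/2$ and total turning $O(\delta)$. This contradicts Proposition~\ref{prop:lower}(a).
\end{proof}

\begin{lemma}\label{lem:lenses}
The curve $\gamma$ splits into a bounded number of arcs of length at most $W/3$, each of which is the base of a light lens.
\end{lemma}

\begin{proof}
Cut $\gamma$ into three equal parts, with a cut at its vertex if it has one. In each part we proceed greedily. Given $a$, let $b$ be the first value for which a half-lens with base $\gamma[a,b]$ has curvature more than $\eps$, counting the vertices on its last leaf. Then start again from $b$. The lenses obtained are light. By Lemma~\ref{lem:mult}, each half-lens that stops the process covers a set of vertices of $S$ whose curvature is at least a positive constant. It therefore suffices to show that a vertex $z$ is covered by a bounded number of these half-lenses.

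In each of them, join $\gamma(a)$ to a preimage of $z$, and this preimage to $\gamma(b)$, by shortest paths. The resulting path stays within $O(\delta)$ of the direction of the base and has total turning $O(\delta)$. Suppose that two half-lenses, with bases $\gamma[a,b]$ and $\gamma[a',b']$ where $b\le a'$, lie in the same part and on the same side of $\gamma$. Suppose also that their paths reach $z$ in directions within $\delta$ of each other. Go from $z$ to $\gamma(b)$ along the first path, then to $\gamma(a')$ along $\gamma$, and back to $z$ along the second path. This closed curve has length at most $W/2$ and total turning $O(\delta)$, which contradicts Proposition~\ref{prop:lower}(a).
\end{proof}

\subparagraph*{Probes.} The lenses depend on $\gamma$, so we replace them with regions from an explicit list. For each vertex $z$ and each $\rho=2^jh$ between $h/2$ and $8L$, take a cubic grid of mesh $\delta^5\rho$ in the Euclidean ball of radius $2\rho$ around $z$. Project this grid onto each face. These points and the vertices form a set $\mathcal N$ of size $O(n^2\log\Phi)$. If $\rho\in[h/2,W]$ and a point $x\in S$ is within distance $\rho$ of a vertex, then $x$ is within distance $O(\delta^5)\rho$ of $\mathcal N$. At each point of $\mathcal N$, fix a bounded $\eps$-dense set of directions. A \emph{size} is a number of the form $1.1^jh$ between $\delta^3h$ and $2L$.

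\begin{definition}
A \emph{probe} is one of the following, where $o\in\mathcal N$ and $r,R$ are sizes.
\begin{itemize}
\item The flat or conical disk swept by the geodesics of length $r$ from $o$, provided that no geodesic of length at most $2r$ from $o$ ends at a vertex.
\item The fan of depth $R$ with apex $o$, whose front starts in one of the fixed directions and whose walls make an angle $\delta/10$ with that direction, provided that its curvature is at most $2\eps$.
\end{itemize}
\end{definition}

There are $O(n^2\log^2\Phi)$ probes. In a fan, ties between vertices on the same leaf are broken by an infinitesimal rotation of the front.

\begin{proposition}\label{prop:cover}
The curve $\gamma$ is a concatenation of a bounded number of arcs, each lying in a probe, with the following properties.
\begin{enumerate}
\item[(a)] In each of these probes, the preimage of an edge of $S$ consists of $O(n\log\Phi)$ segments and crosses the arc $O(n\log\Phi)$ times.
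\item[(b)] If the probe is a fan of depth $R$, then it has $O(n)$ vertices. Up to reversing $\gamma$, there is a light lens with base $\gamma[a,b]$ and $b-a\ge R$ that contains the fan from its first vertex on. The base crosses all the leaves of this part of the fan, at an angle $O(\eps)$ from their normals.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x=\gamma(a)$ be a tip of a lens from Lemma~\ref{lem:lenses}, with base $\gamma[a,b]$. The other tip is treated symmetrically. List by length the geodesics from $x$ to a vertex, including the trivial one if $x$ is a vertex. Let $\rho$ be the minimum of $W$ and the length of the second one. Then $\rho\ge h/2$, because in the star of a vertex only one geodesic joins $x$ to it. Moreover, $x$ is within distance $\rho$ of a vertex.

If a vertex is within distance $\eps\rho/40$ of $x$, let $o$ be this vertex and choose a size $r\in[\rho/40,\rho/20]$. Otherwise, let $o$ be the point of $\mathcal N$ nearest to $x$ and choose a size $r\in[\eps\rho/200,\eps\rho/100]$. In both cases $o$ and $r$ define a disk probe $D$, and $x$ is within distance $\eps r$ of $o$. So $D$ contains $\gamma[a-r/2,a+r/2]$.

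If $b-a\le r/2$, the base is covered. Otherwise, take the fan with apex $o$ whose direction is within $\eps$ of that of $\gamma$ after time $a$, and whose depth $R$ is between $0.6(b-a)$ and $0.7(b-a)$. Up to depth $r/10$ it lies in $D$, and its vertices have depth more than $r$. At depth $t\ge r/10$, its half-width is $(\delta/10+O(\eps))t$ and $\gamma$ is at distance $O(\eps)t$ from its middle. The half-width of the lens there is at least $(\delta-O(\eps))\min(t,b-a-t)$. So from depth $r/10$ on, the fan contains $\gamma$ and lies in the lens, with a margin of at least $\delta t/10$. It is therefore a probe, and it has $O(n)$ vertices by Lemma~\ref{lem:mult}. It contains $\gamma$ from time $a+r/5$ until past the middle of the base. This gives the covering and (b).

For (a), fix an edge and a dyadic value $T$ between $r/20$ and $R$. Consider the part of the lens within distance $\delta T/20$ of the leaves of depth in $[T,2T]$ that are beyond depth $r/10$. It has diameter $O(T)$. As the edge is a shortest path, this part only meets preimages of a subsegment of length $O(T)$. By Lemma~\ref{lem:mult}, these preimages have total length $O(T)$. A component that meets those leaves has length at least $\delta T/20$, unless it ends at one of the boundedly many preimages of the endpoints of the edge. So there are $O(1)$ such components for each $T$, and $O(\log\Phi)$ in total.

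Two geodesics in a disk enclose a vertex between consecutive crossings. Hence each component crosses $\gamma$ and the walls $O(n)$ times. For $D$, apply the same argument at the single scale $r$, after cutting the disk of radius $2r$ into a bounded number of flat convex sectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
By Lemma~\ref{lem:regions}, $\gamma$ is a shortest closed quasigeodesic. Sum the bound of Proposition~\ref{prop:cover}(a) over the $O(n)$ edges.
\end{proof}

\section{Detours and the exchange inequality}\label{S:detours}

Fix a fan probe of depth $R$, and cut it along leaves into $400$ \emph{slabs} of thickness $\ell=R/400$. Let $z_1,\dots,z_k$ be the vertices of one slab in order of depth, or an initial segment of them.

A \emph{chord} is a geodesic in the fan that crosses the leaves of $z_1,\dots,z_k$ and that makes an angle at most $\delta$ with the right wall, measured along the first of these leaves. Its \emph{pattern} records which $z_i$ lie on its left. We unfold the fan along a chord, and reach each $z_i$ by unfolding along its leaf. The resulting positions of the $z_i$ in the plane depend only on the pattern.

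Given two patterns, give each vertex on which they differ a sign, according to which pattern has it on the left. A \emph{block} is a maximal run of such vertices with the same sign; vertices on which the patterns agree are ignored. Blocks other than the first and the last are \emph{interior}.

\begin{definition}
Let $\sigma,\sigma'$ be patterns, and consider two consecutive interior blocks. The corresponding \emph{detour of $\sigma$ along $\sigma'$} changes the side of all the vertices of the block of smaller curvature. It also changes the side of an equal amount of curvature in the other block, starting with the vertices nearest in order to the first block. The last vertex used may be shared.
\end{definition}

Changing the side of an amount of curvature at $z_i$ rotates the rest of the unfolding about $z_i$ by that amount. The angles in a detour add up to zero, so the detour translates the rest of the unfolding by a vector $d$, which depends only on the patterns and the blocks. A chord with pattern $\sigma$ and unit direction $e$ \emph{admits} the detour if
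\begin{equation}\label{eq:admit}
\langle d,e\rangle\ge-\frac{|d|^2}{2R}.
\end{equation}

For two chords $X$ and $Y$, define two functions on the leaves. Let $u_{XY}$ be the distance from $Y$ to $X$ along the leaf, counted positively when $X$ is on the left. Let $\varphi_{XY}$ be the angle from $Y$ to $X$, by parallel transport along the leaf. Both are additive: $u_{XZ}=u_{XY}+u_{YZ}$ and $\varphi_{XZ}=\varphi_{XY}+\varphi_{YZ}$. We write $u$ and $\varphi$ when the pair is clear. By Gauss--Bonnet, $\varphi$ only changes at the leaf of a vertex $z$ lying between the two chords. There it decreases by $\kappa(z)$ if $u>0$, and increases by $\kappa(z)$ if $u<0$.

\begin{lemma}\label{lem:linear}
For each pair of chords there are a parameter $t$ on the leaves and a continuous function $w$ such that $dw/dt=\varphi$. Both $w/u$ and the derivative of $t$ with respect to depth are $1+O(\delta)$.
\end{lemma}

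\begin{proof}
Unfold along a leaf, and let $u_0$ be the signed distance from the point of $X$ on this leaf to the line of $Y$. The leaf is within $O(\delta)$ of being perpendicular to $Y$, so $u_0/u=1+O(\delta)$. The derivative of $u_0$ with respect to the arc length $\lambda$ of $X$ is $\sin\varphi$. At a vertex $z$ between the chords, the line of $Y$ rotates by $\kappa(z)$ about $z$, which multiplies $u_0$ by $1+O(\delta\kappa(z))$. Let $g=1+O(\delta\eps)$ be the step function that cancels these factors. Set $w=gu_0$ and $dt=g\,(\sin\varphi/\varphi)\,d\lambda$.
\end{proof}

Thus $w$ is piecewise linear, and $|w|$ is concave between its zeros. The chords cross exactly once between consecutive blocks, and never within a block. An interior block is the set of vertices in a bigon bounded by $X$ and $Y$.

\begin{proposition}[Exchange inequality]\label{prop:exchange}
In a fan given by Proposition~\ref{prop:cover}, the chord followed by $\gamma$ admits every detour along the pattern of another chord.
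\end{proposition}

\begin{proof}
Let $\gamma[a,b]$ be the base of the lens containing the fan, and let $Y$ be the other chord. The two blocks of the detour lie in two consecutive bigons between $\gamma$ and $Y$. The angles of these bigons are $O(\eps)$.

\emph{Choosing the shares.} Cut the bigons along the leaves of their vertices into flat pieces. Consider any shares $s_i\in[0,\kappa(z_i)]$ at these vertices, with the same sum as for $\gamma$. Lay the pieces out in the plane so that the two pieces adjacent to $z_i$ touch at $z_i$, with a gap of angle $s_i$ on the left and $\kappa(z_i)-s_i$ on the right. Attach the two remaining arcs of $\gamma[a,b]$ at the ends. Let $p$ and $q_s$ be the positions of $\gamma(a)$ and $\gamma(b)$. We shall prove that
\begin{equation}\label{eq:chord}
|pq_s|\ge b-a\quad\text{for all such }s.
\end{equation}
For the shares of the detour, $q_s-p=(b-a)e+d$. Squaring \eqref{eq:chord} and using $b-a\ge R$ then gives \eqref{eq:admit}.

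We may assume that $s$ minimizes $|pq_s|$. Increasing $s_i$ rotates $q_s$ clockwise about $z_i$. So the derivative of $|pq_s|$ in $s_i$ is the distance from $z_i$ to the line $pq_s$, counted positively on the right. By the optimality conditions, there is a line $\Lambda$ parallel to $pq_s$ such that $s_i=\kappa(z_i)$ when $z_i$ is on its left and $s_i=0$ when $z_i$ is on its right. In other words, $\Lambda$ passes each vertex on a side where there is no gap, or goes through it.

On each leaf of the bigons, take the point between $\gamma$ and $Y$ that is nearest to $\Lambda$. These points form a continuous arc made of pieces of $\gamma$, $Y$ and $\Lambda$. Substituting it into $\gamma$ gives a closed curve $C$ on $S$ with shares $s$, which is balanced. The unfolding of $C$ goes from $p$ to $q_s$ as a graph with slopes $O(\eps)$, and then continues along a straight segment of length $W-(b-a)$.

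\emph{Straightening.} Repeat this unfolding periodically. Let $T$ be the periodic polygon obtained by replacing the part from $p$ to $q_s$ with a segment. A period of $T$ has length $W-(b-a)+|pq_s|$ and two corners, with opposite turnings of size $O(\eps)$. Let $T_y$ be the parallel polygon at signed distance $y$ on the left of $T$. Its period has the same length.

We imitate $T_y$ on $S$ by fronts. As $y$ increases from $-\infty$, each maximal arc of the unfolding lying on the right of $T_y$ appears at some point or edge, grows, and merges with other such arcs. To each of them we associate a front moving to the left, whose endpoints slide along the corresponding points of $C$. Its end edges have the directions given by $T_y$, and a corner of $T_y$ creates an equal corner of the front when it enters the arc. The corners of the front move almost perpendicularly away from $C$, so they never return to it.

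Vertices of $S$ only add positive turning. Hence each corner of the front turns at least as much as the corners of $T_y$ that it contains, taken together. Comparing the rates $2\tan(\theta/2)$, we see that the front is never longer than the part of $T_y$ between the same endpoints. Symmetrically, by decreasing $y$ from $+\infty$, we associate fronts moving to the right with the arcs lying on the left of $T_y$.

Replace all these arcs of $C$ by their fronts. This gives a closed curve $C_y$ with
\[|C_y|\le W-(b-a)+|pq_s|.\]
Let $\kappa^+(y)$ and $\kappa^-(y)$ be the curvatures swept by the two kinds of fronts. The first is nondecreasing in $y$ and the second is nonincreasing. Two adjacent fronts have the same direction at their common endpoint, so $\tau(C_y)\le\kappa^+(y)+\kappa^-(y)+O(\eps)$. Moreover, $C_y$ is balanced when $\kappa^+(y)=\kappa^-(y)$.

The fronts of $C_0$ lie over $\gamma[a,b]$. Their distance from it is $O(\eps)$ times the distance to the nearest tip, so they sweep parts of the light lens. Thus $\kappa^\pm(0)\le2\eps$. By symmetry, assume that $\kappa^+(0)\le\kappa^-(0)$, and increase $y$ from $0$. When a front lies on a vertex, we let it sweep that vertex gradually by varying the share. Since $\kappa^-$ vanishes for some $y=O(\eps)W$, we reach a state where $\kappa^+=\kappa^-\le2\eps$. The fronts are well defined until then, even if they leave the lens. Proposition~\ref{prop:lower}(b) now gives $|C_y|\ge W$, which is \eqref{eq:chord}.
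\end{proof}

Call two chords \emph{compatible} if each admits all the detours along the pattern of the other. Let $B_1,\dots,B_m$ be the blocks of a pair of chords. The \emph{height} $H_j$ of $B_j$ is the maximum of $|u|$ on the leaves of its vertices. Let $c_j$ be the value of $|\varphi|$ between $B_j$ and $B_{j+1}$. An interior block has curvature $c_{j-1}+c_j$. By concavity,
\begin{equation}\label{eq:concave}
H_j,\,H_{j+1}\le2\ell c_j .
\end{equation}
For $2\le j\le m-2$, we say that $j$ is \emph{rising} if $c_{j-1}\le c_{j+1}$, and \emph{falling} otherwise. Set $\mu=1/100$.

\begin{lemma}\label{lem:growth}
For two compatible chords, the following hold.
\begin{enumerate}
\item[(a)] If $j$ is rising, then $H_{j-1}$, $H_j$ and $\ell c_{j-1}$ are at most $\mu H_{j+1}$. If $j$ is falling, then $H_{j+1}$, $H_{j+2}$ and $\ell c_{j+1}$ are at most $\mu H_j$.
\item[(b)] The rising indices precede the falling ones. In particular, no interior block is lower than both an earlier and a later interior block.
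\end{enumerate}
The same holds for the blocks of the patterns restricted to an interval of $z_1,\dots,z_k$.
\end{lemma}

\begin{proof}
The two cases of (a) are exchanged by reversing the order of the leaves, so let $j$ be rising. Put $c=c_{j-1}$, and name the chords so that $u=u_{XY}$ is negative on $B_j$. Along $B_j$ the angle $\varphi$ increases from $-c$ to $c_j$. The detour for $B_j$ and $B_{j+1}$ stops at the vertex of $B_{j+1}$ where $\varphi$ comes back to $-c$. Let $J$ be the range of leaves that it spans, and put $A=\int_J(\varphi+c)\,dt$. The range $J$ contains all the leaves between the two blocks' extreme vertices on which $\varphi>0$. So Lemma~\ref{lem:linear} gives
\[0.9\,(H_j+H_{j+1})\le A\le1.1\,(H_j+H_{j+1}+c\ell).\]

Place the unfoldings of $X$ and $Y$ in the complex plane so that they agree on the leaf just before $J$. Let $X$ have direction $e=1$, so that $Y$ has direction $e'=\exp(ic)$. If the detour of $X$ has vector $d$, then that of $Y$ has vector $-d$.

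To compute $d$, follow the point of $X$ on the moving leaf in both unfoldings. In the first it moves with velocity $1$. In the second it moves with velocity $\exp(i(\varphi+c))$, and it jumps by $O(\kappa(z)|u|)$ at each vertex $z$ of the detour. The vector $d$ is the final difference between its two positions. Since $0\le\varphi+c=O(\eps)$ on $J$ and the jumps add up to $O(\eps)A$, we get $d=iA+O(\delta)A$.

Adding the inequalities \eqref{eq:admit} for $X$ and $Y$ yields $\langle d,e'-e\rangle\le|d|^2/R$. The left side is $(1+O(\delta))cA$ and the right side is $(1+O(\delta))A^2/R$. So $A\ge0.9\,cR$. As $H_j\le2\ell c$, this forces $H_{j+1}\ge cR/2=200\,\ell c$. Together with \eqref{eq:concave}, this proves (a).

If $j$ were falling and $j+1$ rising, we would have $H_{j+2}\le\mu H_j\le\mu^2H_{j+2}$, which is absurd. This proves (b). Finally, an interior block of the restricted patterns is an interior block of the full ones, and \eqref{eq:concave} also holds for truncated blocks.
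\end{proof}

\begin{proposition}\label{prop:count}
A family of pairwise compatible chords has at most $(k+1)^{O(\log k)}$ patterns.
\end{proposition}

\begin{proof}
For an interval $I$ of $z_1,\dots,z_k$, let $N(I)$ be the number of patterns of the family restricted to $I$. Split $I$ into a first half $I_1$ and a second half $I_2$. It suffices to prove that
\begin{equation}\label{eq:rec}
N(I)\le(k+1)^6\bigl(N(I_1)+N(I_2)\bigr).
\end{equation}
Keep one chord for each pattern on $I$. If some patterns pairwise have at most five blocks on an interval, then they shatter no set of six vertices. By the Sauer--Shelah lemma~\cite{sauer,shelah}, there are at most $(k+1)^5$ of them.

A \emph{late partner} of $X$ is a chord $X'$ that agrees with $X$ on $I_1$ and has at least six blocks with $X$ on $I_2$. For such a pair, let $M(X,X')$ be the largest height of an interior block on $I_2$. Let $q(X,X')$ be the maximum of $|u_{X'X}|$ from the beginning of $I$ to the end of the first block. \emph{Early partners}, and their quantities $M$ and $q$, are defined symmetrically.

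\smallskip\noindent\emph{Claim 1. If $X'$ is a late partner and $Y$ an early partner of $X$, then $q(X,X')\le3\mu M(X,Y)$ and $q(X,Y)\le3\mu M(X,X')$.}

By symmetry we prove only the first inequality. Put $M=M(X,Y)$ and consider the blocks of $(X,Y)$ on $I_1$. Among the indices $2,3,4$, two consecutive ones are both rising or both falling. By Lemma~\ref{lem:growth}(a), there are then three consecutive blocks of height at most $\mu M$ whose two crossings have angles at most $\mu M/\ell$.

The pair $(X',Y)$ has the same blocks on $I_1$, with the same signs. So $u_{X'Y}=u_{X'X}+u_{XY}$ has the sign of $u_{XY}$ on these blocks, and $\varphi_{X'Y}=\varphi_{X'X}+\varphi_{XY}$ has the sign of $\varphi_{XY}$ between them. On $I_1$ the angle $\varphi_{X'X}$ is constant, whereas $\varphi_{XY}$ has opposite signs at the two crossings. Hence $|\varphi_{X'X}|\le\mu M/\ell$. Similarly, $u_{X'X}$ changes sign at most once on $I_1$, whereas $u_{XY}$ alternates on the three blocks. Hence $|u_{X'X}|\le\mu M$ on some leaf of $I_1$. The function $w$ of the pair $(X',X)$ is linear until its first block, and $|w|$ is concave along that block. The claim follows from Lemma~\ref{lem:linear}.

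\smallskip
Call $X$ \emph{late-expanding} if it has a late partner $X'$ with $q(X,X')\le M(X,X')/2$. Fix one such partner, and label $X$ by the last vertex of the first block of $(X',X)$. Define \emph{early-expanding} symmetrically. A chord with a late partner $X'$ and an early partner $Y$ is expanding in one of the two senses. Otherwise, Claim~1 would give
\[M(X,X')<2q(X,X')\le6\mu M(X,Y)<12\mu\,q(X,Y)\le36\mu^2M(X,X').\]

\noindent\emph{Claim 2. Two late-expanding chords $X,Y$ that agree on $I_2$ and have the same label $z$ have at most five blocks on $I_1$.}

Suppose not, so that $X$ and $Y$ are early partners of each other. Let $X'$ and $Y'$ be their chosen late partners. By symmetry, assume that $X$ and $Y$ pass on the right of $z$. Then $X'$ and $Y'$ pass on its left. After exchanging $X$ and $Y$ if necessary, $u_{XY}$ is negative on the last block of $(X,Y)$ on $I_1$. Put $M_1=M(X,Y)$ and $M_2=M(X,X')$.

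The blocks of $(X',Y)$ on $I$ are those of $(X,Y)$ on $I_1$, followed by those of $(X',X)$ on $I_2$. Let $B$ be the first block on $I_2$. It ends at $z$. It does not merge with the preceding block, since the signs differ. By Claim~1, the pair $(X',Y)$ has an interior block of height at least $(1-3\mu)M_1$ before $B$, and one of height at least $(1-3\mu)M_2$ after $B$.

We bound $u_{X'Y}=u_{X'X}+u_{XY}$, which is positive on $B$, in two ways. First, $u_{X'X}\le M_2/2$ on $B$ by the choice of $X'$, and $u_{XY}\le3\mu M_2$ by Claim~1. So $B$ has height at most $(1/2+3\mu)M_2$.

Second, $u_{X'X}\le3\mu M_1$ on $B$ by Claim~1. On the leaf of $z$, the chord $X$ is on the right of $Y'$. So there $u_{XY}\le u_{Y'Y}\le3\mu M_1$, by Claim~1 applied to $Y$. The function $w$ of $(X,Y)$ is negative at the end of their last block on $I_1$, and is linear from there on. Therefore $u_{XY}\le4\mu M_1$ on $B$, and $B$ has height at most $7\mu M_1$.

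Thus $B$ is lower than both an earlier and a later interior block. This contradicts Lemma~\ref{lem:growth}(b) and proves the claim.

\smallskip
We can now count. Chords with no late partner and a given pattern on $I_1$ pairwise have at most five blocks on $I_2$. So there are at most $(k+1)^5N(I_1)$ chords with no late partner. By Claim~2, there are at most $k(k+1)^5N(I_2)$ late-expanding chords. The symmetric bounds hold for chords with no early partner and for early-expanding chords. Every chord is of one of these four kinds, and \eqref{eq:rec} follows.
\end{proof}

\section{An algorithm to compute a shortest closed quasigeodesic}\label{S:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We build a list of words such that the word of $\gamma$ is a concatenation of a bounded number of them, and then test all such concatenations.

\emph{Constructing the probes.} Cut each probe into \emph{cells} along the preimages of the edges and, for a fan, along the leaves of its vertices. The probes of Proposition~\ref{prop:cover} have $O(n)$ vertices and $(n\log\Phi)^{O(1)}$ cells. We construct every probe by unfolding one face at a time, and abandon it as soon as it exceeds these bounds or violates the definition of a probe. The condition on a disk of radius $r$ is checked on the disk of radius $2r$. For the disks of Proposition~\ref{prop:cover}, this larger disk obeys the same bounds: a geodesic crossing it either stays near its boundary or is counted by the same argument, applied in the disk of radius $2.2r$, which also contains no other vertex. All this takes time polynomial in $n$ and $\log\Phi$.

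\emph{Enumerating patterns.} In each slab of each fan, we compute lists $\mathcal L_k$ of patterns on its first $k$ vertices. The list $\mathcal L_0$ contains the empty pattern. Let $\mathcal L'_k$ consist of the extensions of the patterns of $\mathcal L_{k-1}$ that are realized by a chord. We put $\sigma\in\mathcal L'_k$ in $\mathcal L_k$ if some chord with pattern $\sigma$ admits all the detours along all the patterns of $\mathcal L'_k$.

These tests are planar. In the unfolding of $\sigma$, a line is a chord with pattern $\sigma$ exactly when two conditions hold. Its direction must be in the allowed range, and it must separate each $z_i$ from the appropriate end of its leaf, with $z_i$ on the prescribed side. The existence of such a line with direction $e$ is expressed by $O(k^2)$ linear inequalities in $e$. Each condition \eqref{eq:admit} is one more. We decide whether some unit vector satisfies them all by sorting arcs of the circle. Thus $\mathcal L_k$ is computed in time polynomial in $n$ and $|\mathcal L_{k-1}|$.

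The chords that witness the patterns of $\mathcal L_k$ are pairwise compatible. So $|\mathcal L_k|=n^{O(\log n)}$ by Proposition~\ref{prop:count}. In the fans of Proposition~\ref{prop:cover}, the pattern of $\gamma$ is never discarded, by Proposition~\ref{prop:exchange}.

\emph{Listing words.} For each fan, choose one final pattern in each of its $400$ slabs, and choose two cells. Join the two cells by a path that crosses the leaf of each intermediate vertex once, on the prescribed side. Its homotopy class in the complement of the vertices is determined by these choices. We add its word to the list, after cancelling immediate returns.

For each disk, we add the words of all walks in the dual graph of its cells that have no immediate return and whose length is within the bound of Theorem~\ref{thm:complexity}. This dual graph has at most one cycle, so there are polynomially many such walks.

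The list has size $n^{O(\log n)}(\log\Phi)^{O(1)}$. Cut $\gamma$ at its vertex, if it has one. By Proposition~\ref{prop:cover}, the word of $\gamma$ is then a concatenation of a bounded number of words from the list.

\emph{Testing.} For each such concatenation we unfold the corresponding faces, as in~\cite{cdm}. If the first and last faces share a vertex $v$, we check that the segment between the two copies of $v$ crosses the right edges and that both its angles at $v$ are at most $\pi$. If the word is closed, we also check whether the two copies of the first face differ by a translation and whether a line in that direction crosses the right edges. We keep the curves that pass one of these tests and are simple, which is checked face by face, and we return the shortest one.

Every curve kept is a simple closed quasigeodesic. One of them is $\gamma$ or a parallel copy of it. By Lemma~\ref{lem:regions}, the output has minimum length among all closed quasigeodesics. The number of concatenations is a constant power of the size of the list, which gives the running time.
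\end{proof}

\end{document}
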